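\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cb}{\mathrm{rk_{CB}}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\comm}{\mathrm{Comm}}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\mc}[1]{\mathcal{#1}}

\title[A short proof of the Skipper--Wesolek theorem]{A short proof of the
Skipper--Wesolek theorem on the Cantor--Bendixson rank of branch groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skipper and Wesolek proved that the space of subgroups of the Grigorchuk
group, and that of the Gupta--Sidki $3$-group, has Cantor--Bendixson rank
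$\omega$. They also found the perfect kernel and the rank of each point outside
it, for a class of branch groups containing both examples. We give a short
proof of these results, modelled on Gaussian elimination. It does without their
hypotheses of subgroup separability, the congruence subgroup property, strong
self-replication and regular branching.
\end{abstract}

\maketitle

\section{Introduction}

The subgroups of a countable group $G$ form a compact space $\sub(G)$, whose
topology goes back to Chabauty \cite{Cha50}. Deleting isolated points, and
repeating transfinitely, one arrives at the perfect kernel of $\sub(G)$. The
number of steps required is the Cantor--Bendixson rank. These invariants have
been determined for abelian groups by Cornulier, Guyot and Pitsch \cite{CGP10},
and for lamplighter groups by Bowen, Grigorchuk and Kravchenko \cite{BGK15}.
Grigorchuk asked for the rank in the case of the group that bears his name,
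and Skipper and Wesolek gave the answer.

\begin{thm}[\cite{SW20}; see Corollary~\ref{cor:examples}]\label{thm:intro1}
If $G$ is the Grigorchuk group or the Gupta--Sidki $3$-group, then $\sub(G)$
has Cantor--Bendixson rank $\omega$.
\end{thm}

They deduce this from a general theorem, whose statement needs two
definitions. For a group $H$ of automorphisms of the rooted tree $X^*$ and a
vertex $v$, let $H_v\leq\Aut(X^*)$ be the group induced on the subtree below
$v$ by the stabilizer of $v$ in $H$. A group $G$ is \textbf{self-replicating}
if $G_v=G$ for all $v$.

\begin{defn}\label{def:alt}
Let $G\leq \Aut(X^*)$ be self-replicating. Call $H\leq G$ \textbf{thin} if
$H_v$ is finite for some $v$, and \textbf{thick} if there is $n$ such that
$|G:H_v|<\infty$ for all $v\in X^n$. The group $G$ obeys the
\textbf{Grigorchuk--Nagnibeda alternative} if each of its finitely generated
subgroups is thin or thick.
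\end{defn}

\begin{defn}
The \textbf{depth} of $L\leq G$ is the supremum of the lengths $n$ of chains
$L=L_0<L_1<\dots<L_n\leq G$ in which every index $|L_{i+1}:L_i|$ is infinite.
\end{defn}

Both definitions are equivalent to those of \cite{SW20}; see
Section~\ref{sec:prelim}.

\begin{thm}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:omega}]
\label{thm:intro2}
Let $G\leq\Aut(X^*)$ be a finitely generated, just infinite, self-replicating
branch group that obeys the Grigorchuk--Nagnibeda alternative.
\begin{enumerate}[(1)]
\item The perfect kernel of $\sub(G)$ consists of the thin subgroups and the
subgroups that are not finitely generated.
\item Any other subgroup $L$ has finite index in its commensurator, and
$\cb(L)=\depth(L)<\omega$.
\item The Cantor--Bendixson rank of $\sub(G)$ is $\omega$.
\end{enumerate}
\end{thm}

In \cite{SW20} this is proved assuming in addition that $G$ is regular branch,
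strongly self-replicating and subgroup separable, and has the congruence
subgroup property. Francoeur and Leemann \cite{FL25} extended
Theorem~\ref{thm:intro1} to further groups by verifying those hypotheses.

The main work is to understand thick subgroups. Skipper and Wesolek do this
with two recursive constructions on leaf sets of the tree, together with a
theorem on commensurated subgroups from \cite{CKRW20}. We instead embed a
finite index subgroup of $G$ in a power of a just infinite group and read off
the ``pivots'' of a subgroup, as for a matrix in echelon form. Finite
generation, finite depth, separability and the bound on the commensurator then
take a few lines each. For thin subgroups, one explicit descending chain
replaces the construction of uncountably many overgroups. The proof of
Theorem~\ref{thm:intro2} uses only elementary group theory and topology. To
apply it to the two examples we quote, as \cite{SW20} does, the subgroup
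induction theorem of Grigorchuk--Wilson and Garrido.

The outline of the argument is due to Skipper and Wesolek. We take from them
the idea of mapping a thick subgroup, virtually, onto a finite index subgroup
of a direct power \cite[Lemma~3.4]{SW20}, and that of enlarging a thin
subgroup inside rigid stabilizers \cite[Lemma~4.4]{SW20}. The proofs of
Theorem~\ref{thm:rank}, Corollary~\ref{cor:omega} and
Proposition~\ref{prop:alt} follow theirs. Subdirect products of just infinite
groups are studied in \cite{GLN21}. Under the subgroup induction property,
separability of finitely generated subgroups is proved in \cite{FL25}, and a
finer description of these subgroups is given in \cite{FGLN}. We use none of
these results.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of subgroups}
For $G$ countable, the sets $\{M\leq G\mid F\subseteq M,\ E\cap M=\emptyset\}$,
with $E,F\subseteq G$ finite, form a basis for the topology of $\sub(G)$. Thus
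the overgroups of a finitely generated subgroup form an open set. An
increasing sequence of subgroups converges to its union, and a decreasing one
to its intersection.

Put $\sub(G)^0=\sub(G)$, obtain $\sub(G)^{\alpha+1}$ by deleting the isolated
points of $\sub(G)^\alpha$, and intersect at limit ordinals. These closed sets
stabilize at the \textbf{perfect kernel}, and the first ordinal at which they
reach it is the \textbf{Cantor--Bendixson rank} of $\sub(G)$. The perfect
kernel contains every subset without isolated points. We write $\cb(L)=\alpha$
if $L\in\sub(G)^\alpha\setminus\sub(G)^{\alpha+1}$.

\subsection{Groups acting on rooted trees}
Let $X$ be a finite alphabet with $|X|\geq 2$, and let $X^*$ be the tree of
words over $X$. The \textbf{section} $g_v=\psi_v(g)$ of $g\in\Aut(X^*)$ at $v$
is defined by $g(vw)=g(v)g_v(w)$. For $H\leq\Aut(X^*)$, we write $\st_H(v)$
for the stabilizer of $v$ and $\st_H(n)$ for the pointwise stabilizer of
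$X^n$. The latter have finite index and trivial intersection, so $H$ is
residually finite. The map $\psi_v$ is a homomorphism on $\st_H(v)$, with
image $H_v$. Directly from the definitions:
\begin{enumerate}[(S1)]
\item $H_{vw}=(H_v)_w$;
\item if $H$ has finite index in $M$, then $H_v$ has finite index in $M_v$.
\end{enumerate}

Let $G$ be infinite and self-replicating. By (S1) and (S2), if $H_v$ is finite,
or of finite index in $G$, then so is $H_{vw}$ for every $w$. Hence no subgroup
is both thin and thick. Every overgroup of a thick subgroup is thick.

In \cite{SW20}, case (a) of the alternative asks that some set $\psi_v(H)$ be
finite. This set is a finite union of cosets of $H_v$, so (a) says that $H$ is
thin. Case (b) asks for a finite set $Y$ of vertices, meeting each ray exactly
once, whose pointwise stabilizer $\st_H(Y)$ is an \textbf{infra-direct product}
of $G^Y$. This means that $|G:\psi_y(\st_H(Y))|<\infty$ for all $y\in Y$. By the
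previous paragraph, (b) implies that $H$ is thick. The converse follows from
(S2), with $Y=X^n$.

The \textbf{rigid stabilizer} $\rist_G(v)$ consists of the elements of $G$ that
move only descendants of $v$. For $Y\subseteq X^n$, let $\rist_G(Y)$ be the
direct product of the groups $\rist_G(v)$ with $v\in Y$. We say that $G$ is
\textbf{branch} if, for every $n$, it is transitive on $X^n$ and
$|G:\rist_G(X^n)|<\infty$. Then $G$ is infinite, and so is each $\rist_G(v)$.

A branch group is not virtually abelian. Indeed, a finite index subgroup
contains an element $g$ moving some vertex $v$, and a non-trivial
$h\in\rist_G(v)$. Since $ghg^{-1}\in\rist_G(g(v))$, these two elements do not
commute.

\subsection{Facts about abstract groups}
If $L\leq M$, then $\depth(L)\geq\depth(M)$. Moreover,
\begin{equation}\label{eq:depth}
\depth(L)=\sup\{\depth(M)+1\mid L\leq M\leq G,\ |M:L|=\infty\},
\end{equation}
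with $\sup\emptyset=0$. In \cite{SW20} chains of positive length end at $G$,
which makes no difference.

The \textbf{commensurator} $\comm_G(L)$ is the group of those $g\in G$ for which
$L\cap g^{-1}Lg$ has finite index in both $L$ and $g^{-1}Lg$. It contains every
subgroup in which $L$ has finite index. A subgroup is \textbf{separable} if it
is an intersection of finite index subgroups, or equivalently, if it is closed
in the profinite topology. An infinite group is \textbf{just infinite} if all
its non-trivial normal subgroups have finite index.

The next lemma combines classical observations; compare \cite{Gr00,Wi71} and
\cite[Lemma~2.13]{SW20}.

\begin{lem}\label{lem:Q}
Let $G$ be finitely generated, just infinite and not virtually abelian, and let
$A\normal G$ have finite index. There are a finitely generated just infinite
group $Q$ and epimorphisms $\theta_1,\dots,\theta_r\colon A\to Q$ whose kernels
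intersect trivially. No non-trivial element of $Q$ centralizes a finite index
subgroup of $Q$.
\end{lem}

\begin{proof}
Finite index subgroups of $A$ are finitely generated, so Zorn's lemma gives a
subgroup $N$ that is maximal among the normal subgroups of infinite index in
$A$. Then $Q:=A/N$ is just infinite. Let $t_1,\dots,t_r$ represent the cosets of
$A$ in $G$, and put $\theta_j(a):=t_jat_j^{-1}N$. The kernels are the
$G$-conjugates of $N$. Their intersection is normal and of infinite index in
$G$, hence trivial.

As $A$ embeds in $Q^r$, the group $Q$ is not virtually abelian. If $q\neq 1$
centralized a finite index subgroup, its conjugacy class $S$ would be finite,
and $\langle S\rangle\cap C_Q(S)$ would be an abelian subgroup of finite index.
\end{proof}

\section{Infra-direct products in echelon form}

\emph{From here until the end of Section~\ref{sec:structure}, $G\leq\Aut(X^*)$
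is a finitely generated, just infinite, self-replicating branch group.}

\subsection{Pivots}
Fix a thick subgroup $L\leq G$. By (S2), there is $n$ such that
$\psi_v(\st_L(n))$ has finite index in $G$ for every $v\in X^n$. Choose a finite
index subgroup $A\normal G$ contained in all of these groups, and take $Q$ and
$\theta_1,\dots,\theta_r$ from Lemma~\ref{lem:Q}. The subgroup
\[
P:=\{g\in\st_G(n)\mid g_v\in A\text{ for all }v\in X^n\}
\]
has finite index in $G$. Order $X^n$ arbitrarily, and list the homomorphisms
$\theta_j\circ\psi_v\colon P\to Q$ as $\pi_1,\dots,\pi_m$, in the lexicographic
order of the pairs $(v,j)$. Their kernels intersect trivially. Since
$|\st_L(n):L\cap P|<\infty$, each $\pi_i(L\cap P)$ has finite index in $Q$. Put
\[
P_i:=\{g\in P\mid \pi_1(g)=\dots=\pi_{i-1}(g)=1\}\normal P .
\]

\begin{defn}
Let $L\leq M\leq G$. An index $i$ is a \textbf{pivot} of $M$ if
$\pi_i(M\cap P_i)\neq 1$. The set of pivots of $M$ is denoted by $W(M)$.
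\end{defn}

Clearly $W(M)$ increases with $M$. The following lemma is the heart of the
proof.

\begin{lem}\label{lem:key}
Let $L\leq M\leq G$ and $W=W(M)$. Then $\pi_W:=(\pi_i)_{i\in W}$ maps $M\cap P$
isomorphically onto a finite index subgroup of $Q^W$.
\end{lem}

\begin{proof}
For $1\neq g\in M\cap P$, the least $i$ with $\pi_i(g)\neq 1$ is a pivot. Hence
$\pi_W$ is injective on $M\cap P$.

We claim that $\pi_i(M\cap P_i)\normal Q$ for every $i$. Write
$\pi_i=\theta_j\circ\psi_v$. Then $P_i$ consists of the $g\in\st_G(n)$ such that
\[
g_u=1\ \text{ for }u<v,\qquad
g_v\in A\cap\bigcap_{k<j}\ker\theta_k,\qquad
g_u\in A\ \text{ for }u>v .
\]
Given $a\in A$, choose $h\in\st_L(n)$ with $h_v=a$. Conjugation by $h$ replaces
each $g_u$ by $h_ug_uh_u^{-1}$. This preserves the three conditions, because
$h_v\in A$ and $A\normal G$. So $h$ normalizes $M\cap P_i$, and therefore
$\theta_j(a)$ normalizes $\pi_i(M\cap P_i)$. As $\theta_j$ is onto, the claim
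follows.

Since $Q$ is just infinite, $\pi_i(M\cap P_i)$ has finite index in $Q$ for each
$i\in W$. The elements of $\pi_W(M\cap P_i)$ have trivial coordinates before the
$i$-th. Multiplying by such elements, for each $i\in W$ in increasing order, we
can move every coordinate of a given tuple in $Q^W$ into a fixed finite set of
coset representatives. Thus
\[
|Q^W:\pi_W(M\cap P)|\leq\prod_{i\in W}|Q:\pi_i(M\cap P_i)|<\infty .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:same}
If $L\leq M\leq M'\leq G$ and $W(M)=W(M')$, then $|M':M|<\infty$.
\end{cor}

\begin{proof}
The same map $\pi_W$ identifies $M\cap P\leq M'\cap P$ with finite index
subgroups of $Q^W$.
\end{proof}

\subsection{Consequences}

\begin{prop}\label{prop:thick}
A thick subgroup $L\leq G$ is finitely generated, has finite depth, has finite
index in $\comm_G(L)$, and is separable.
\end{prop}

\begin{proof}
Keep the notation above, and put $W:=W(L)$. By Lemma~\ref{lem:key}, $L\cap P$ is
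isomorphic to a finite index subgroup of $Q^W$, so $L$ is finitely generated. By
Corollary~\ref{cor:same}, each step of infinite index in a chain above $L$
creates a new pivot, so $\depth(L)\leq m$.

Let $i$ be a pivot of $\comm_G(L)$, and take $g\in\comm_G(L)\cap P_i$ with
$\pi_i(g)\neq 1$. The group $B:=L\cap P\cap g^{-1}Lg$ has finite index in
$L\cap P$, so $\pi_i(B)$ has finite index in $Q$. By Lemma~\ref{lem:Q}, there is
$h\in B$ with $\pi_i(ghg^{-1}h^{-1})\neq 1$. This commutator lies in
$L\cap P_i$, so $i\in W$. Corollary~\ref{cor:same} now gives
$|\comm_G(L):L|<\infty$.

For separability we use the standard argument for virtual retracts (see
\cite{Mi21}). By Lemma~\ref{lem:key}, the group
$\widetilde P:=\{g\in P\mid\pi_W(g)\in\pi_W(L\cap P)\}$ has finite index in $G$,
and for each $g\in\widetilde P$ there is a unique $\rho(g)\in L\cap P$ with
$\pi_W(\rho(g))=\pi_W(g)$. The map $\rho$ is an endomorphism of $\widetilde P$
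with fixed point set $L\cap P$. It is continuous for the profinite topology,
which is Hausdorff. Hence $L\cap P$ is closed in $\widetilde P$, and so in $G$.
Being a finite union of cosets of $L\cap P$, the group $L$ is closed too.
\end{proof}

\section{The two cases of the alternative}

\subsection{Thin subgroups}

\begin{lem}\label{lem:thin}
Every thin subgroup $H\leq G$ is the intersection of a chain $M_1>M_2>\cdots$ of
thin subgroups with $|M_n:M_{n+1}|=\infty$ for all $n$.
\end{lem}

\begin{proof}
Let $H_u$ be finite, and choose a vertex $w$ whose stabilizer in $H_u$ has least
order. This stabilizer fixes all descendants of $w$, so $H_v=1$ for $v:=uw$.
Consequently, distinct descendants of $v$ lie in distinct $H$-orbits.

Fix distinct letters $x,y\in X$. For $n\geq 0$, let $Y_n$ be the $H$-orbit of
$vx^n$, and put $R_n:=\rist_G(Y_n)$. The groups $R_n$ are normalized by $H$.
They decrease, and they have trivial intersection because
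$R_n\leq\st_G(|v|+n)$. For $z\in Y_0$, the group $H_z$ is conjugate to $H_v=1$,
and hence $H\cap R_0=1$. Thus the semidirect products $M_n:=HR_n$ satisfy
\[
\bigcap_n M_n=H\qquad\text{and}\qquad |M_n:M_{n+1}|=|R_n:R_{n+1}| .
\]

The vertex $z_n:=vx^ny$ is on the same level as $Y_{n+1}$ but does not belong to
it, so $R_{n+1}$ fixes the subtree at $z_n$ pointwise. It follows that
$(M_{n+1})_{z_n}=H_{z_n}=1$, so $M_{n+1}$ is thin. It also follows that the
infinite subgroup $\rist_G(z_n)$ of $R_n$ meets $R_{n+1}$ trivially, so
$|R_n:R_{n+1}|=\infty$.
\end{proof}

\subsection{Thick subgroups}

\begin{thm}\label{thm:rank}
If $L\leq G$ is thick, then $\cb(L)=\depth(L)<\omega$.
\end{thm}

\begin{proof}
We induct on $d:=\depth(L)$, which is finite by Proposition~\ref{prop:thick}. If
$M\geq L$ and $|M:L|=\infty$, then $M$ is thick and has smaller depth, so
$\cb(M)=\depth(M)<d$.

By Proposition~\ref{prop:thick}, $L$ is finitely generated, and there is a
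finite set $E$ representing the cosets of $L$ in $\comm_G(L)$ other than $L$
itself. Hence $U:=\{M\geq L\mid M\cap E=\emptyset\}$ is an open neighborhood of
$L$. If $M\in U$ and $|M:L|<\infty$, then $M\leq\comm_G(L)$, which forces $M=L$.
So all other points of $U$ have rank less than $d$, and $L\notin\sub(G)^{d+1}$.

It remains to show that $L\in\sub(G)^d$, and we may assume $d\geq 1$. By
\eqref{eq:depth}, there is $M\geq L$ of depth $d-1$ with $|M:L|=\infty$. Since
$L$ is separable and $G$ is countable, $L$ is the intersection of a decreasing
sequence of finite index subgroups $M_j$ of $M$. We have $|M_j:L|=\infty$, so
$d-1=\depth(M)\leq\depth(M_j)<d$. The $M_j$ therefore have rank $d-1$. They
differ from $L$ and converge to it, so $L\in\sub(G)^d$.
\end{proof}

\section{The perfect kernel and the rank of $\sub(G)$}\label{sec:structure}

\begin{thm}\label{thm:main}
Suppose that $G$ obeys the Grigorchuk--Nagnibeda alternative. For $L\leq G$, the
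following are equivalent.
\begin{enumerate}[(1)]
\item $L$ lies outside the perfect kernel of $\sub(G)$.
\item $L$ is thick.
\item $L$ is finitely generated and not thin.
\item $L$ is finitely generated and has finite depth.
\end{enumerate}
When they hold, $\cb(L)=\depth(L)<\omega$ and $|\comm_G(L):L|<\infty$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:thick} gives (2)$\Rightarrow$(4). Thin subgroups have
infinite depth by Lemma~\ref{lem:thin}, so (4)$\Rightarrow$(3). The alternative
gives (3)$\Rightarrow$(2). Theorem~\ref{thm:rank} gives (2)$\Rightarrow$(1) and,
with Proposition~\ref{prop:thick}, the last sentence of the statement.

For (1)$\Rightarrow$(2), it suffices to show that the set $\mc{N}$ of non-thick
subgroups has no isolated point. Let $H\in\mc{N}$. If $H$ is not finitely
generated, then it is a limit of its finitely generated subgroups, and these lie
in $\mc{N}$. If $H$ is finitely generated, then it is thin. By
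Lemma~\ref{lem:thin} it is a limit of strictly larger thin subgroups, and these
also lie in $\mc{N}$.
\end{proof}

\begin{cor}\label{cor:omega}
If $G$ obeys the Grigorchuk--Nagnibeda alternative, then $\sub(G)$ has
Cantor--Bendixson rank $\omega$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it is enough to find thick subgroups of arbitrarily
large depth. Fix $n$ and write $X^n=\{v_1,\dots,v_s\}$. For $v\in X^n$, the group
$\psi_v(\rist_G(v))=\psi_v(\rist_G(X^n))$ has finite index in $G$ by (S2). So
does the intersection $K$ of these $s$ groups. The elements of $\rist_G(X^n)$
whose sections at level $n$ all lie in $K$ form a copy of $K^s$. Put
\[
D_i:=\{g\in K^s\mid g_{v_1}=\dots=g_{v_i}\}\qquad(1\leq i\leq s).
\]
Then $D_s$ is thick, and $|D_i:D_{i+1}|=\infty$ for $i<s$. Hence
$\depth(D_s)\geq|X|^n-1$.
\end{proof}

\section{Applications}

A self-replicating group $G\leq\Aut(X^*)$ has the \textbf{subgroup induction
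property} if every family $\mc{X}$ of subgroups that satisfies the following
three conditions contains all finitely generated subgroups of $G$.
\begin{enumerate}[(i)]
\item The trivial group and $G$ belong to $\mc{X}$.
\item If $H\in\mc{X}$ has finite index in $M\leq G$, then $M\in\mc{X}$.
\item If $H\leq\st_G(1)$ is finitely generated and $H_x\in\mc{X}$ for all
$x\in X$, then $H\in\mc{X}$.
\end{enumerate}

\begin{thm}[{\cite[Theorem 3]{GW03}, \cite[Theorem 6]{Ga16}}]\label{thm:SIP}
The Grigorchuk group and the Gupta--Sidki $3$-group have the subgroup induction
property.
\end{thm}

\begin{prop}\label{prop:alt}
A self-replicating group with the subgroup induction property obeys the
Grigorchuk--Nagnibeda alternative.
\end{prop}

\begin{proof}
Let $\mc{X}$ consist of the subgroups that are thin or thick. Condition (i) is
clear, and (ii) follows from (S2). For (iii) we use (S1). If some $H_x$ is thin,
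then so is $H$. Otherwise every $H_x$ is thick. A sufficiently deep level $n$
witnesses this for all $x$ at once, and then level $n+1$ shows that $H$ is
thick.
\end{proof}

Thus Theorem~\ref{thm:intro2} holds for every finitely generated, just infinite,
self-replicating branch group with the subgroup induction property. The
Grigorchuk group and the Gupta--Sidki $3$-group are finitely generated, just
infinite, self-replicating branch groups \cite{BGS03,Ga16,Gr00}, so
Theorem~\ref{thm:SIP} completes the proof of Theorem~\ref{thm:intro1}.

\begin{cor}\label{cor:examples}
All conclusions of Theorem~\ref{thm:intro2} hold for the Grigorchuk group and
for the Gupta--Sidki $3$-group. In particular, the space of subgroups of each
has Cantor--Bendixson rank $\omega$. \qed
\end{cor}

\end{document}
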